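\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\nabla}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\oH}{\overline{H}}
\newcommand{\oO}{\overline{\Omega}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\LARGE\bfseries The Concus--Finn criterion for volume preserving mean curvature flow inside cylinders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
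We study volume preserving mean curvature flow of graphs with a prescribed contact angle, in a cylinder over any smooth bounded domain of dimension at least two. The flow exists for all time, and it converges exactly when the Concus--Finn--Giusti condition for a capillary surface in zero gravity holds. Otherwise the oscillation of the height tends to infinity, sublinearly in the borderline case and linearly in all others.
\end{abstract}

\section{Introduction}
A liquid in a cylindrical tube without gravity need not have an equilibrium surface which is a graph over the cross-section. Concus and Finn \cite{CF} found the obstruction, a functional on subsets of the cross-section, and Giusti \cite{Giusti76} proved that its positivity is also sufficient for existence; see \cite{Finn,Saracco}. We ask the corresponding dynamical question. If the surface follows the gradient flow of the capillary energy at fixed volume, does it stay smooth, does it reach the equilibrium from every initial graph, and what does it do when there is no equilibrium? We answer this with no convexity assumption and no smallness assumption on the angle or the data.

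Volume preserving mean curvature flow was shown by Huisken \cite{HuiskenVP} to take closed convex hypersurfaces to spheres. With boundary, smooth convergence is known for a class of rotationally symmetric surfaces between two planes (Athanassenas \cite{Ath}), near certain equilibria (Hartley \cite{Hartley}, Abels, Garcke and M\"uller \cite{AGM}), and for convex drops on a plane (Sinestrari and Weng \cite{SW}). Jang \cite{Jang} constructed weak solutions for general drops on a plane. For graphs in a cylinder without the volume constraint, Huisken \cite{HuiskenGraph} treated the right angle, Altschuler and Wu \cite{AW} proved convergence to a translator over convex planar domains, and Guan \cite{Guan} proved long time existence for general angles. Gao, Lou and Xu \cite{GLX} added a constant force and obtained convergence, for example when the domain is convex and the angle nearly right, or when the force is large. We know of no earlier global result for the constrained flow of graphs with general domain and angle.

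Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected open set with smooth boundary and outward unit normal $\gamma$. Let $\beta\in C^\infty(\partial\Omega)$, with $|\beta|<1$, be the cosine of the contact angle. For a function $u$ on $\oO$ we put
\[v=\sqrt{1+|Du|^2},\qquad Tu=\frac{Du}{v},\qquad H=\dv Tu,\qquad \oH[u]=\frac{\int_\Omega Hv\,dx}{\int_\Omega v\,dx}.\]
The graphs $M_t$ of $u(\cdot,t)$ move by \emph{volume preserving mean curvature flow with contact angle} if
\begin{equation}\label{flow}
\begin{cases}
u_t=v\,(H-\lambda(t))&\text{in }\Omega,\\
Tu\cdot\gamma=\beta&\text{on }\partial\Omega,\\
u(\cdot,0)=u_0,
\end{cases}
\end{equation}
with $\lambda(t)=\oH[u(\cdot,t)]$. A stationary solution is called a \emph{capillary surface}. By the divergence theorem its mean curvature must be $\lambda_0=|\Omega|^{-1}\int_{\partial\Omega}\beta\,dS$. For a set $E\subset\Omega$ with finite relative perimeter $P(E)=\int_\Omega|D\chi_E|$ we define the Concus--Finn functional $\Phi$ and its normalised infimum $\Lambda$ by
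\[\Phi(E)=P(E)-\int_{\partial\Omega}\beta\chi_E\,dS+\lambda_0|E|,\qquad \Lambda=\inf_{0<|E|<|\Omega|}\frac{\Phi(E)}{P(E)}.\]
The sign of $\Lambda$ decides the behaviour of every solution.

\begin{theorem}\label{main}
Let $u_0\in C^\infty(\oO)$ satisfy the boundary condition. Then \eqref{flow} has a unique solution, which exists for all time and is smooth on $\oO\times(0,\infty)$.
\begin{enumerate}
\item[(i)] If $\Lambda>0$, then $u(\cdot,t)$ converges exponentially in every $C^k(\oO)$ to the unique capillary surface $u_\infty$ with $\int_\Omega u_\infty=\int_\Omega u_0$.
\item[(ii)] If $\Lambda=0$, then $\osc u(\cdot,t)\to\infty$ and $\osc u(\cdot,t)=o(t)$ as $t\to\infty$.
\item[(iii)] If $\Lambda<0$, then $ct\le\osc u(\cdot,t)\le Ct$ for large $t$, with constants $c,C>0$.
\end{enumerate}
\end{theorem}

The inequality $\Lambda>0$ is equivalent to the classical condition that $\Phi(E)>0$ whenever $0<|E|<|\Omega|$. We recover this, and with it Giusti's theorem in the present setting, by showing that in case (ii) the liquid rises over sets where $\Phi$ vanishes. We also start the flow from any $u_0\in BV(\Omega)$. All three cases occur for constant angles over a long ellipse. We do not identify a limiting speed in case (iii), and we do not treat corners or $|\beta|=1$.

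Because $\lambda$ depends on the solution, two solutions of \eqref{flow} cannot be compared, and a capillary surface is not a barrier. We therefore obtain the height estimate from the energy. A Stampacchia iteration in horizontal slabs bounds the oscillation linearly by the area, and needs only an $L^2$ bound on $\lambda$. A maximum principle then bounds the gradient by the oscillation. An $L^2$ bound on $\lambda$ is critical for the parabolic scaling, so higher regularity needs a further argument, in which we use the convexity of the energy.

We write $D$ for derivatives on $\Omega$, and $\n$, $\Delta$, $A$, $d\mu$ for the gradient, Laplacian, second fundamental form and area element of $M_t$. The area of $M_t$ is $|M_t|$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. Constants $C$ depend only on $\Omega$ and $\beta$ unless we say otherwise. By $\cC^a$ we mean the parabolic H\"older space with $a$ derivatives in space and $a/2$ in time. A solution is understood to be of class $\cC^{5/2}$ up to $t=0$; it is then smooth for $t>0$ by Lemma \ref{short}. Since $\int_\Omega u\,dx$ is constant in time, we always normalise it to be zero.

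\section{The cylinder}
Fix a smooth function $d\ge0$ on $\oO$ with $|Dd|\le1$ which equals the distance to $\partial\Omega$ near $\partial\Omega$. Extend $\beta$ smoothly to $\oO$ with $|\beta|\le\beta_0<1$, and set
\[Y=-\beta\,Dd,\qquad b=-\frac{\beta d}{\sqrt{1-\beta^2}}.\]
Then $|Y|\le\beta_0$, and on $\partial\Omega$ we have $Y=\beta\gamma$ and $Tb\cdot\gamma=\beta$. We also regard $Y$ as a horizontal vector field in the cylinder.

The upward normal and the inverse metric of a graph are
\[\nu=\frac{(-Du,1)}{v},\qquad g^{ij}=\delta_{ij}-\frac{D_iuD_ju}{v^2},\]
and $vH=g^{ij}D_{ij}u$. As is usual in capillarity \cite{Uraltseva,Gerhardt}, we replace $v$ by a comparable function $F$ adapted to the angle:
\[w=\frac1v,\qquad \ell=1+\ip{\nu}{Y},\qquad F=v-Y\cdot Du=\frac{\ell}{w}.\]
Here $1-\beta_0\le\ell\le2$ and $|\n u|^2=1-w^2$. The boundary condition says that $Tu-Y$ is tangent to $\partial\Omega$.

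For $f\in BV(\Omega)$ let
\begin{align*}
J(f)&=\int_\Omega|Df|-\int_{\partial\Omega}\beta f\,dS+\lambda_0\int_\Omega f\,dx\\
&=\int_\Omega\big(|Df|-Y\cdot Df\big)+\int_\Omega(\lambda_0-\dv Y)f\,dx.
\end{align*}
The integrand $|p|-Y\cdot p$ is convex and nonnegative. Hence $J$ is lower semicontinuous along bounded sequences in $BV$ which converge in $L^1$, by Reshetnyak's theorem \cite{AFP}. Since $J$ is unchanged by adding constants, the coarea formula gives
\begin{equation}\label{coarea}
J(f)=\int_{-\infty}^\infty\Phi(\{f>z\})\,dz\ \ge\ \Lambda\int_\Omega|Df|.
\end{equation}

\begin{lemma}\label{flux}
If $u\in C^2(\oO)$ satisfies $Tu\cdot\gamma=\beta$, then for every set $E$ of finite perimeter
\[\Phi(E)\ge\big(1-\max|Tu|\big)P(E)-|\Omega|^{1/2}\|H-\lambda_0\|_2.\]
In particular $\Lambda>0$ if a capillary surface exists.
\end{lemma}
\begin{proof}
The divergence theorem gives $\int_EH\,dx\ge-\max|Tu|\,P(E)+\int_{\partial\Omega}\beta\chi_E\,dS$. Subtract $\lambda_0|E|$ and apply the Cauchy--Schwarz inequality.
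\end{proof}

\section{Evolution equations, boundary identities and a first estimate}
Let $\frac{d}{dt}$ be the derivative along the normal motion, which has velocity $(H-\lambda)\nu$. For a function $f(x,t)$ we have
\[\cL f:=\Big(\frac{d}{dt}-\Delta\Big)f=f_t-g^{ij}D_{ij}f+\lambda\,Tu\cdot Df.\]
Thus $\cL u=-\lambda w$, and $|\cL d|+|\cL Y|\le C(1+|\lambda|)$. We set $Q=\log F$.

\begin{lemma}\label{evolQ}
We have
\[\cL Q\le-\tfrac12|A|^2-|\n Q|^2+2\ip{\n\log\ell}{\n Q}+C(1+|\lambda|+|A|),\]
and furthermore
\[|\n\ell|\le C(1+|A|),\qquad |\ip{\n\ell}{\n u}|\le|\n w|+C.\]
\end{lemma}
\begin{proof}
As $\lambda$ is constant in space, $\frac{d\nu}{dt}=-\n H$. Together with $\Delta\nu=-\n H-|A|^2\nu$ this gives $\cL\nu=|A|^2\nu$. Therefore
\[\cL w=|A|^2w,\qquad \cL\ell\le|A|^2(\ell-1)+C(1+|\lambda|+|A|),\]
and so
\[\cL Q\le-\frac{|A|^2}{\ell}+|\n\log\ell|^2-|\n\log w|^2+C(1+|\lambda|+|A|).\]
The first claim follows on substituting $\n\log w=\n\log\ell-\n Q$.

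For a tangent vector $X$ we have $\n_X\ell=\ip{\n_X\nu}{Y}+O(|X|)$, which bounds $|\n\ell|$. Now take $X=\n u=e_{n+1}^\top$. The Weingarten map is symmetric, so $\ip{\n_X\nu}{Y}=\ip{Y}{\n w}$, and the last claim follows.
\end{proof}

\begin{lemma}\label{bdry}
If $\eta$ is the outward unit conormal of $\partial M_t$, then
\[\n_\eta d=-\sqrt{1-\beta^2},\qquad \n_\eta u=\frac{\beta w}{\sqrt{1-\beta^2}},\qquad |\n_\eta Q|\le C.\]
\end{lemma}
\begin{proof}
Since $g^{ij}\gamma_i\gamma_j=1-\beta^2$, we have $\n_\eta f=(1-\beta^2)^{-1/2}\gamma_ig^{ij}D_jf$. This gives the first two formulae. The vector $X=Tu-Y$ is tangent to $\partial\Omega$, so we may differentiate the boundary condition along it. Using $vD_k(Tu)^i=g^{ij}D_{jk}u$ we find
\begin{align*}
\gamma_ig^{ij}D_jF&=v\,\gamma\cdot D_X(Tu)-\gamma_ig^{ij}D_jY^kD_ku\\
&=v\,(D_X\beta-Tu\cdot D_X\gamma)-\gamma_ig^{ij}D_jY^kD_ku.
\end{align*}
In absolute value this is at most $Cv\le CF$.
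\end{proof}

\begin{lemma}\label{barrier}
For $t_1\le t_2$,
\[\osc_{\Omega\times[t_1,t_2]}u\le\osc u(\cdot,t_1)+C+C\int_{t_1}^{t_2}(1+|\lambda|)\,dt.\]
\end{lemma}
\begin{proof}
Regard $\lambda$ as a given function. For large $C$ and any constant $c$, the functions $b+c\pm C\int_{t_1}^t(1+|\lambda|)$ are a supersolution and a subsolution of the equation in \eqref{flow}, and they satisfy the boundary condition. Their differences with $u$ satisfy linear parabolic inequalities with a homogeneous oblique boundary condition, so the maximum principle applies.
\end{proof}

\section{Integral inequalities}
We use the following version of the Sobolev inequality. For the right angle it is in Lambert \cite[Section 4]{Lambert}, which builds on Gerhardt \cite{Gerhardt}, and the same proof works here.

\begin{lemma}\label{sobolev}
For every Lipschitz function $f\ge0$ on $M_t$,
\[\Big(\int_{M_t}f^{\frac n{n-1}}d\mu\Big)^{\frac{n-1}n}\le C\int_{M_t}|\n f|+(1+|H|)f\,d\mu.\]
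\end{lemma}
\begin{proof}
For $f$ vanishing on $\partial M_t$ this follows from the Michael--Simon inequality \cite{MS}. Applying it to $f\min\{1,kd\}$ and letting $k\to\infty$ gives the claim with the additional term $C\int_{\partial M_t}f$ on the right. By Lemma \ref{bdry} and $|\Delta d|\le C(1+|H|)$,
\[\sqrt{1-\beta_0^2}\int_{\partial M_t}f\le-\int_{M_t}\dv_{M_t}(f\n d)\,d\mu\le C\int_{M_t}|\n f|+(1+|H|)f\,d\mu.\qedhere\]
\end{proof}

The capillary energy and its dissipation are
\[\cE=\int_\Omega v\,dx-\int_{\partial\Omega}\beta u\,dS+\lambda_0\int_\Omega u\,dx,\qquad \cD=\int_{M_t}(H-\lambda)^2d\mu.\]
The energy is a convex functional of $u$, and $\cE\ge J(u)$. At a function satisfying the boundary condition, its derivative in the direction $\varphi$ is $-\int_\Omega(H-\lambda_0)\varphi\,dx$.

\begin{lemma}\label{energy}
With $C_0=\max|\dv Y|$ we have
\begin{gather}
\cE'=-\cD,\qquad \|H-\lambda_0\|_2^2+|\Omega|(\lambda-\lambda_0)^2\le\cD,\label{E1}\\
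(1-\beta_0)|M_t|\le\cE+C_0\|u\|_1,\qquad \|u_t\|_1^2\le|M_t|\,\cD.\label{E2}
\end{gather}
\end{lemma}
\begin{proof}
Since $\int_\Omega u_t\,dx=0$, we have $\cE'=-\int_\Omega(H-\lambda)u_t\,dx=-\cD$. The mean of $H$ over $\Omega$ is $\lambda_0$, so the left side of the second relation equals $\|H-\lambda\|_2^2$, and this is at most $\cD$ because $v\ge1$. For \eqref{E2} use $\cE=\int_\Omega(F-u\dv Y)\,dx$ and the Cauchy--Schwarz inequality.
\end{proof}

The energy is not bounded below when $\Lambda<0$, but \eqref{E1} still leads to an $L^2$ bound on $\lambda$. For closed hypersurfaces, bounds of this kind appear in \cite{MSS,LMB}.

\begin{cor}\label{growth}
While the solution exists,
\[|M_t|+\int_0^t\cD\le Ce^{Ct}|M_0|,\qquad \osc u(\cdot,t)+\int_0^t\cD\le C(u_0)(1+t).\]
\end{cor}
\begin{proof}
The function $y=\cE+C_0\|u\|_1$ satisfies $y'\le-\cD+C\sqrt{y\cD}\le-\frac12\cD+Cy$ almost everywhere, and $y(0)\le C|M_0|$ by the Poincar\'e inequality. This gives the first bound.

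Next, $\cE\ge-C\osc u$ because $u$ has mean zero. By Lemma \ref{barrier} and \eqref{E1},
\[\int_0^t\cD\le\cE(0)+C\osc u(\cdot,t)\le C(u_0)(1+t)+C\Big(t\int_0^t\cD\Big)^{1/2}.\]
Young's inequality now bounds $\int_0^t\cD$, and then the same line bounds the oscillation.
\end{proof}

\section{The height estimate via iteration}
We first show that a slab which contains little area is soon empty, in the spirit of Brakke's clearing out lemma \cite{Brakke}. We iterate on the space-time measure of part of the flow, as Huisken \cite{HuiskenGraph} and Lambert \cite{Lambert} do for the gradient. The iteration rests on the following lemma.

\begin{lemma}[Stampacchia {\cite[Lemma 4.1]{Stampacchia}}]\label{stamp}
Let $\phi\ge0$ be nonincreasing on $[0,\frac12]$ and suppose that $\phi(h)\le K(h-k)^{-q}\phi(k)^p$ for all $h>k$, where $q>0$ and $p>1$. Then $\phi(\frac12)=0$ provided that $2^{qp/(p-1)}K\phi(0)^{p-1}\le2^{-q}$.
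\end{lemma}

In this section $0<s\le1$, the solution exists on $[t_0,t_0+s]$, and $\int_{t_0}^{t_0+s}\lambda^2dt\le B$. For a height $z\in\R$ and $k\in[0,\frac12]$ we put
\[S(k,t)=M_t\cap\{|x_{n+1}-z|<1-k\},\qquad \|S(k)\|=\int_{t_0+ks}^{t_0+s}\mu(S(k,t))\,dt.\]

\begin{prop}\label{clear}
There is an $\varepsilon>0$, depending only on $\Omega,\beta,B$ and $s$, such that if $\|S(0)\|\le\varepsilon$ then $u(\cdot,t_0+s)$ does not take the value $z$.
\end{prop}
\begin{proof}
Let $0\le k<h\le\frac12$. Choose a smooth function $\zeta=\zeta(u,t)$ with values in $[0,1]$ such that
\begin{gather*}
\zeta=1\quad\text{if }|u-z|\le1-h\text{ and }t\ge t_0+hs,\\
\zeta=0\quad\text{if }|u-z|\ge1-k\text{ or }t\le t_0+ks,
\end{gather*}
and $|\zeta_u|+s|\zeta_t|\le C/(h-k)$. Let
\[I(t)=\int_\Omega\zeta^2F\,dx=\int_{M_t}\zeta^2\ell\,d\mu.\]
We have $F_t=(Tu-Y)\cdot Du_t$. Integration by parts produces no boundary term, because $Tu-Y$ is tangent to $\partial\Omega$. Since $F-(Tu-Y)\cdot Du=w$, we obtain
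\begin{align*}
I'&=\int_{M_t}2\zeta\zeta_t\ell+(H-\lambda)\big[2\zeta\zeta_uw-\zeta^2(H-\dv Y)\big]\,d\mu\\
&\le-\frac12\int_{M_t}\zeta^2H^2d\mu+C(1+\lambda^2)I+\frac{C}{s(h-k)^2}\,\mu(S(k,t)).
\end{align*}
For the rest of the proof $C$ may depend on $B$ and $s$. Put $R=(h-k)^{-2}\|S(k)\|$. As $I$ vanishes for $t\le t_0+ks$, Gronwall's inequality gives
\[\sup_{[t_0,t_0+s]}I+\int_{t_0}^{t_0+s}\!\!\int_{M_t}\zeta^2H^2d\mu\,dt\le CR.\]
In particular $\mu(S(h,t))\le CR$ for $t\ge t_0+hs$. Lemma \ref{sobolev} with $f=\zeta^2$ gives
\[\int_{t_0+hs}^{t_0+s}\mu(S(h,t))^{\frac{n-1}n}dt\le C\int_{t_0}^{t_0+s}\!\!\int_{M_t}\zeta|\zeta_u|+(1+H^2)\zeta^2\,d\mu\,dt\le CR.\]
Combining these two bounds,
\[\|S(h)\|\le CR^{1+\frac1n}=\frac{C}{(h-k)^{2+\frac2n}}\|S(k)\|^{1+\frac1n}.\]
By Lemma \ref{stamp}, $\|S(\frac12)\|=0$ if $\varepsilon$ is small. Since $u$ is continuous, it follows that $|u(\cdot,t_0+s)-z|\ge\frac12$.
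\end{proof}

\begin{theorem}[Height estimate]\label{height}
With $C$ depending only on $\Omega,\beta,B$ and $s$,
\[\osc u(\cdot,t_0+s)\le C\Big(1+\int_{t_0}^{t_0+s}|M_t|\,dt\Big).\]
\end{theorem}
\begin{proof}
Let $N$ be the least integer greater than $\varepsilon^{-1}\int_{t_0}^{t_0+s}|M_t|\,dt$. The slabs $\{|x_{n+1}-z|<1\}$ with $z=2,4,\dots,2N$ are disjoint, so Proposition \ref{clear} applies to one of them. The same holds for $z=-2,-4,\dots,-2N$. The range of $u(\cdot,t_0+s)$ is an interval containing $0$, so it lies in $(-2N,2N)$.
\end{proof}

\section{The gradient estimate}
We combine the maximum principle method of Korevaar \cite{Korevaar} and Guan \cite{Guan} with a weight that is singular at the initial time, like that of Colding and Minicozzi \cite{CM}. The point is that $\lambda$ enters only through its integral.

\begin{theorem}[Gradient estimate]\label{gradient}
Let $0<s\le1$ and $m=1+\osc_{\Omega\times[t_0,t_0+s]}u$. Then
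\[\log v(\cdot,t_0+s)\le\frac{Cm^2}{s}+C\int_{t_0}^{t_0+s}|\lambda|\,dt.\]
\end{theorem}
\begin{proof}
In this proof only, add a constant to $u$ so that $1\le u\le m$ on $[t_0,t_0+s]$. Put $\sigma=8m/(t-t_0)\ge8$ and
\[Z=Q+Nd-\sigma u-C_1\int_{t_0}^t(1+|\lambda|),\]
where $N$ and $C_1$ will be chosen in this order, depending only on $\Omega$ and $\beta$. As $Z\to-\infty$ uniformly when $t\to t_0$, it attains a maximum on $\oO\times(t_0,t_0+s]$. It suffices to show that this maximum is less than $N\max d+\log2$.

Suppose not. At the maximum point we then have $2v\ge F\ge2e^\sigma$, and so
\[\sigma w\le1,\qquad |\n u|^2\ge\tfrac12.\]
If the point lies over $\partial\Omega$, Lemma \ref{bdry} gives $\n_\eta Z\le C-N\sqrt{1-\beta_0^2}$. This is negative for large $N$, which is impossible.

The point therefore lies over $\Omega$, where $\cL Z\ge0$ and $\n Q=\sigma\n u-N\n d$. Consequently
\[|\n Q|^2\ge\tfrac12\sigma^2-C\sigma,\qquad \sigma|\n w|=\sigma w\,|\n\log\ell-\n Q|\le C(|A|+\sigma).\]
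The last two inequalities of Lemma \ref{evolQ} now give $|\ip{\n\log\ell}{\n Q}|\le C(|A|+\sigma)$. Also
\[\cL(-\sigma u)=\frac{\sigma^2u}{8m}+\sigma w\lambda\le\frac{\sigma^2}{8}+|\lambda|.\]
Inserting all of this into Lemma \ref{evolQ},
\[0\le\cL Z\le-\tfrac12|A|^2-\tfrac38\sigma^2+C(1+|\lambda|+|A|+\sigma)-C_1(1+|\lambda|).\]
For large $C_1$ the right side is negative, a contradiction.
\end{proof}

\section{The nonlocal term}
When $\lambda$ is a \emph{given} function, \eqref{flow} is a local quasilinear problem. It is uniformly parabolic and uniformly oblique wherever $v$ is bounded. We use two standard consequences of the H\"older gradient estimates and Schauder theory for such problems; see \cite[Chapter IV]{LSU} and \cite[Chapters IV, VIII, XII--XIV]{Lieberman}. Write $\lambda_{t,r}(\tau)=r\lambda(t+r^2\tau)$.
\begin{enumerate}
\item[(a)] If $u_0$ is smooth and satisfies the boundary condition, and $\|\lambda\|_{C^{1/4}}\le B$, then there is a unique solution $u_\lambda\in\cC^{5/2}$ on an interval $[0,\tau_0]$. Both $\tau_0$ and the bound on its norm depend only on $\Omega,\beta,u_0$ and $B$.
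\item[(b)] Let $k\ge0$ be an integer and $0<r\le1$. Let $u\in\cC^{5/2}$ be a solution on $[t-r^2,t]$ with $v\le K$ and $\|\lambda_{t,r}\|_{\cC^{k+1/2}[-1,0]}\le B$. Then $r^{-1}u(rx,t+r^2\tau)$ is of class $\cC^{k+5/2}$ on $r^{-1}\oO\times[-\frac14,0]$. Its norm there, omitting the supremum of the function itself, is bounded in terms of $\Omega,\beta,k,K$ and $B$.
\end{enumerate}
The bound in (b) is independent of $r$, since the estimates are local and the domains $r^{-1}\Omega$ have uniformly smooth boundaries.

Although $\oH$ is of second order, its linearisation is of first order. Indeed, regarding $g^{ij}$ as a function of $p=Du$ and integrating by parts,
\begin{multline}\label{var}
|M|\,\frac{d}{d\epsilon}\Big|_{\epsilon=0}\oH[u+\epsilon\varphi]=\int_{\partial\Omega}\gamma_ig^{ik}D_k\varphi\,dS\\
+\int_\Omega\Big[\big(g^{ij}_{p_k}-g^{ik}_{p_j}\big)D_{ij}u-\oH[u]\,(Tu)^k\Big]D_k\varphi\,dx,
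\end{multline}
where $M$ is the graph of $u$. For functions with gradients bounded by $K$, integrating along the segment between them gives
\begin{equation}\label{lip}
|\oH[f]-\oH[\tilde f]|\le C(K)\big(1+\|D^2f\|_\infty+\|D^2\tilde f\|_\infty\big)\|Df-D\tilde f\|_\infty.
\end{equation}

\begin{lemma}\label{short}
For $u_0$ as in Theorem \ref{main}, the volume preserving flow has a unique solution of class $\cC^{5/2}$ for a short time. Every such solution is smooth for $t>0$.
\end{lemma}
\begin{proof}
Here constants may depend on $u_0$. Let $\mathcal X$ be the set of $\lambda\in C^{1/4}[0,\tau]$ with $\lambda(0)=\oH[u_0]$ and H\"older seminorm at most $1$. Define $\Psi\lambda=\oH[u_\lambda]$. By (a) and \eqref{lip}, $\Psi\lambda$ is bounded in $C^{3/4}$, so $\Psi$ maps $\mathcal X$ to itself when $\tau$ is small.

The difference $\varphi=u_\lambda-u_{\tilde\lambda}$ solves a linear oblique problem with zero initial data. Hence $\|\varphi\|_{\cC^{5/2}}\le C\|\lambda-\tilde\lambda\|_{C^{1/4}}$. The coefficients in \eqref{var} are bounded in $C^{1/4}$ in time, and $D\varphi(\cdot,0)=0$, so
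\[\|\Psi\lambda-\Psi\tilde\lambda\|_{C^{1/4}}\le C\sup_x\|D\varphi(x,\cdot)\|_{C^{1/4}}\le C\tau^{1/2}\|\varphi\|_{\cC^{5/2}}.\]
Thus $\Psi$ is a contraction for small $\tau$. By \eqref{lip}, the function $\lambda$ of any $\cC^{5/2}$ solution lies in $\mathcal X$ for small $\tau$, which gives uniqueness.

For smoothness, we claim that $u\in\cC^{k+1/2}$ with $k\ge2$ implies $\lambda\in\cC^{k-1/2}$. For $k=2$ this is \eqref{lip}. For $k\ge3$ it holds because $\lambda'$ is given by \eqref{var} with $\varphi=u_t$, which involves only $Du$, $D^2u$ and $Du_t$. Then (b) gives $u\in\cC^{k+3/2}$ at later times, with bounds, and we repeat.
\end{proof}

The quantity $\int\lambda^2dt$ is invariant under the rescaling in (b). The next lemma shows that it is uniformly small on short intervals.

\begin{lemma}\label{decay}
If $v\le K$ on $[t_1,t_2]$, then for $0<\tau\le t_2-t_1$,
\[\int_{t_2-\tau}^{t_2}\cD\,dt\le CK\Big(\frac{\tau}{t_2-t_1}\Big)^{1/K}.\]
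\end{lemma}
\begin{proof}
Let $G(t)=\int_t^{t_2}\cD=\cE(t)-\cE(t_2)$. By the convexity of the energy, \eqref{E1} and $\|u_t\|_2^2\le K\cD$,
\[G(t)\le\cD(t)^{1/2}\,\|u(\cdot,t_2)-u(\cdot,t)\|_2\le\big(K(t_2-t)\,\cD(t)\,G(t)\big)^{1/2}.\]
This says that $G\le-K(t_2-t)G'$, so $(t_2-t)^{-1/K}G(t)$ is nonincreasing. Finally $G(t_1)\le CK$, since $|\cE|\le CK$.
\end{proof}

\begin{prop}\label{higher}
Suppose that $v\le K$ on $[t_0,t_0+s]$, where $0<s\le1$. Then each derivative of $u$ at time $t_0+s$ is bounded in terms of its order and of $\Omega,\beta,K,s$.
\end{prop}
\begin{proof}
Constants here may depend on $K$ and $s$. For $a\ge t_0+\frac s2$ and $r^2\le\frac s2$, call the pair $(a,r)$ \emph{good} if
\[\|\lambda_{t,r}\|_{C^{1/4}[-1,0]}\le1\qquad\text{for all }t\in[a,t_0+s].\]
Suppose that $(a,r)$ is good and $t\in[a,t_0+s]$. By (b), for $t',t''\in[t-\frac14r^2,t]$,
\[|D^2u(\cdot,t')|\le\frac Cr,\qquad |Du(\cdot,t')-Du(\cdot,t'')|\le C\Big(\frac{|t'-t''|}{r^2}\Big)^{3/4}.\]
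So \eqref{lip} gives $\|\lambda_{t,r}\|_{C^{3/4}[-1/4,0]}\le C$. On the other hand, by \eqref{E1} and Lemma \ref{decay},
\[\int_{-1/4}^0\lambda_{t,r}^2\,d\tau=\int_{t-r^2/4}^t\lambda^2\le Cr^{2/K}.\]
Interpolation yields $\|\lambda_{t,r}\|_{C^{1/4}[-1/4,0]}\le Cr^\theta$ for some $\theta=\theta(K)>0$. Sixteen adjacent intervals of length $\frac14r^2$ cover $[t-4r^2,t]$, and therefore
\[\|\lambda_{t,2r}\|_{C^{1/4}[-1,0]}\le Cr^\theta\qquad\text{for }t\in[a+4r^2,t_0+s].\]
Fix $r_1$ with $Cr_1^\theta\le1$ and $r_1^2\le\frac s8$. We have shown that if $(a,r)$ is good and $r\le r_1$, then $(a+4r^2,2r)$ is good.

Since $\lambda$ is smooth, $(t_0+\frac s2,2^{-j}r_1)$ is good for some large $j$. Doubling $j$ times increases $a$ by at most $\frac43r_1^2$, so $(t_0+\frac{3s}4,r_1)$ is good. This bounds $\lambda$ in $C^{1/4}$ on $[t_0+\frac{3s}4,t_0+s]$. Now apply (b) and the last paragraph of the proof of Lemma \ref{short}.
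\end{proof}

\section{Long time existence and asymptotics}

\begin{proof}[Proof of Theorem \ref{main}]
Constants may now depend on $u_0$. Suppose that the maximal time of existence $t_*$ is finite. By Corollary \ref{growth} and \eqref{E1}, the oscillation and $\int\lambda^2dt$ are bounded on $[0,t_*)$. Theorem \ref{gradient} and Proposition \ref{higher} then bound all derivatives of $u$ near $t_*$, and Lemma \ref{short} continues the solution. Hence $t_*=\infty$.

If $\Lambda\ge0$, then $\cE\ge0$ by \eqref{coarea}, so
\begin{equation}\label{finite}
\int_0^\infty\cD\,dt<\infty,\qquad \sup_{t\ge0}\int_t^{t+1}\lambda^2<\infty.
\end{equation}

\emph{Case} (i). By \eqref{coarea} we have $|M_t|\le|\Omega|+\cE(0)/\Lambda$. Using \eqref{finite}, Theorem \ref{height} bounds the oscillation uniformly in time. Theorem \ref{gradient} and Proposition \ref{higher} then bound all derivatives uniformly for large $t$. Along a sequence of times where $\cD\to0$, the solution subconverges smoothly to a function $u_\infty$ of mean zero. By \eqref{E1} it is a capillary surface, and by the strict convexity of $\cE$ on functions of mean zero it is the only one.

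Let $\varphi=u-u_\infty$, and let $e(t)$ be the energy of $u(\cdot,t)$ minus that of $u_\infty$. The area integrand is uniformly convex on bounded sets. With the Poincar\'e inequality and \eqref{E1} this gives
\[c\|\varphi\|_2^2\le e\le-\int_\Omega(H-\lambda_0)\varphi\,dx\le\cD^{1/2}\|\varphi\|_2.\]
Therefore $e\le C\cD=-Ce'$, and $\|\varphi\|_2$ decays exponentially. Interpolation with the derivative bounds gives exponential decay in every $C^k$.

\emph{Case} (ii). Put $y=1+\|u\|_1$. By \eqref{E2} and $\cE\le\cE(0)$,
\begin{equation}\label{areaL1}
|M_t|\le Cy,\qquad |(\sqrt y)'|\le C\sqrt{\cD}.
\end{equation}
Since $\cD$ is integrable, $y=o(t)$, and $y\le Cy(t)$ on $[t,t+1]$. Theorem \ref{height} therefore gives
\[\osc u(\cdot,t+1)\le Cy(t)=o(t).\]

Suppose that $y(t_j)$ were bounded for a sequence $t_j\to\infty$. By the last inequality and Lemma \ref{barrier}, the oscillation would be uniformly bounded on the intervals $[t_j+1,t_j+3]$. By Theorem \ref{gradient}, there would be a $\delta>0$ with $|Tu|\le1-\delta$ on all the intervals $[t_j+2,t_j+3]$. By \eqref{finite} these intervals contain times at which $\cD\to0$. Lemma \ref{flux} would then give $\Phi(E)\ge\delta P(E)$ for every $E$, contradicting $\Lambda=0$. Thus $\|u\|_1\to\infty$, and $\osc u\ge\|u\|_1/|\Omega|\to\infty$.

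\emph{Case} (iii). Choose $E$ with $\Phi(E)<0$. Lemma \ref{flux} and \eqref{E1} give $\cD\ge\Phi(E)^2/|\Omega|$ at all times. By \eqref{E2},
\[C_0|\Omega|\osc u\ge C_0\|u\|_1\ge-\cE(t)\ge\frac{\Phi(E)^2}{|\Omega|}\,t-\cE(0).\]
The upper bound is in Corollary \ref{growth}.
\end{proof}

In the borderline case the flow finds the sets which obstruct equilibrium.

\begin{cor}
If $\Lambda=0$, then $u/\|u\|_1$ is precompact in $L^1(\Omega)$ as $t\to\infty$. Every limit $f$ is nonconstant and satisfies $\Phi(\{f>z\})=0$ for almost every $z$. Consequently the following are equivalent:
\begin{enumerate}
\item $\Phi(E)>0$ whenever $0<|E|<|\Omega|$;
\item $\Lambda>0$;
\item every solution of \eqref{flow} converges smoothly;
\item a capillary surface exists.
\end{enumerate}
\end{cor}
\begin{proof}
By \eqref{areaL1} and $\|u\|_1\to\infty$, the family is bounded in $BV$. A limit $f$ has mean zero and $\|f\|_1=1$, and $J(f)\le\liminf\cE/\|u\|_1=0$. As $\Phi\ge0$, the first claim follows from \eqref{coarea}. In particular (1) fails if $\Lambda=0$, and it clearly fails if $\Lambda<0$. So (1) implies (2). Theorem \ref{main} shows that (2) implies (3), and (3) implies (4). Lemma \ref{flux} shows that (4) implies (1).
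\end{proof}

Our estimates for $t>0$ depend on the initial surface only through its area, so that surface may be very rough.

\begin{cor}
For every $u_0\in BV(\Omega)$ there is a smooth solution of the flow on $\oO\times(0,\infty)$ with $u(\cdot,t)\to u_0$ in $L^1$ as $t\to0$. It obeys \textup{(i)--(iii)} of Theorem \ref{main}.
\end{cor}
\begin{proof}
Approximate $u_0$ in $L^1$ by functions $f_j\in C^\infty(\oO)$ whose graphs have bounded area. Take a smooth compactly supported $\chi$ with $\chi(0)=0$ and $\chi'(0)=1$. Adding $\delta\chi(d/\delta)\psi_j$ to $f_j$, with a suitable smooth $\psi_j$, prescribes the normal derivative and leaves the boundary values fixed. The change tends to zero in $W^{1,1}$ as $\delta\to0$. So we may assume that $f_j$ satisfies the boundary condition.

Apply Corollary \ref{growth}, Theorems \ref{height} and \ref{gradient} and Proposition \ref{higher} in turn to the flows starting from $f_j$. They bound all derivatives on compact subintervals of $(0,\infty)$, independently of $j$. By \eqref{E2} these flows also satisfy $\|u(\cdot,t)-f_j\|_1\le C\sqrt t$ for $t\le1$, with $C$ independent of $j$. A subsequence converges to the required solution, and Theorem \ref{main} applies to it from time $1$.
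\end{proof}

\begin{remark}
Suppose that $\beta$ is constant, and write $W(E)=\int_{\partial\Omega}\chi_E\,dS$. Then
\[\Lambda=1-\frac{|\beta|}{\beta_*},\qquad \frac1{\beta_*}=\sup_{0<|E|<|\Omega|}\frac{|\partial\Omega||E|/|\Omega|-W(E)}{P(E)},\]
because the numerator changes sign when $E$ is replaced by its complement. The three cases of Theorem \ref{main} are thus $|\beta|<\beta_*$, $|\beta|=\beta_*$ and $|\beta|>\beta_*$. The flow converges for every constant angle exactly when $\beta_*\ge1$, that is, when $\Omega$ minimises the ratio of total perimeter to volume among its subsets.

For a convex planar domain this holds if and only if the curvature of $\partial\Omega$ is at most $|\partial\Omega|/|\Omega|$, by \cite{Giusti78}; see also \cite{Saracco}. A long ellipse violates this bound, so all three cases occur over it. The linear growth there is caused by the volume constraint: by \cite{AW}, the unconstrained flow over the same ellipse has bounded oscillation for every constant angle.
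\end{remark}

\begin{thebibliography}{99}

\bibitem{AGM} H.~Abels, H.~Garcke and L.~M\"uller. Stability of spherical caps under the volume-preserving mean curvature flow with line tension. arXiv:1403.1139.

\bibitem{AW} S.~J. Altschuler and L.~F. Wu. Translating surfaces of the non-parametric mean curvature flow with prescribed contact angle. {\em Calc. Var. Partial Differential Equations}, 2:101--111, 1994.

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara. {\em Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

\bibitem{Ath} M.~Athanassenas. Volume-preserving mean curvature flow of rotationally symmetric surfaces. {\em Comment. Math. Helv.}, 72:52--66, 1997.

\bibitem{Brakke} K.~A. Brakke. {\em The Motion of a Surface by its Mean Curvature}. Princeton University Press, 1978.

\bibitem{CM} T.~H. Colding and W.~P. Minicozzi II. Sharp estimates for mean curvature flow of graphs. {\em J. Reine Angew. Math.}, 574:187--195, 2004.

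\bibitem{CF} P.~Concus and R.~Finn. On capillary free surfaces in the absence of gravity. {\em Acta Math.}, 132:177--198, 1974.

\bibitem{Finn} R.~Finn. {\em Equilibrium Capillary Surfaces}. Springer, 1986.

\bibitem{GLX} Z.~Gao, B.~Lou and J.~Xu. Uniform gradient bounds and convergence of mean curvature flows in a cylinder. arXiv:2210.16475.

\bibitem{Gerhardt} C.~Gerhardt. Global regularity of the solutions to the capillarity problem. {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 3:157--175, 1976.

\bibitem{Giusti76} E.~Giusti. Boundary value problems for non-parametric surfaces of prescribed mean curvature. {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 3:501--548, 1976.

\bibitem{Giusti78} E.~Giusti. On the equation of surfaces of prescribed mean curvature. Existence and uniqueness without boundary conditions. {\em Invent. Math.}, 46:111--137, 1978.

\bibitem{Guan} B.~Guan. Mean curvature motion of non-parametric hypersurfaces with contact angle condition. In {\em Elliptic and Parabolic Methods in Geometry}, pages 47--56. A K Peters, 1996.

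\bibitem{Hartley} D.~Hartley. Motion by volume preserving mean curvature flow near cylinders. arXiv:1205.0339.

\bibitem{HuiskenVP} G.~Huisken. The volume preserving mean curvature flow. {\em J. Reine Angew. Math.}, 382:35--48, 1987.

\bibitem{HuiskenGraph} G.~Huisken. Non-parametric mean curvature evolution with boundary conditions. {\em J. Differential Equations}, 77:369--378, 1989.

\bibitem{Jang} J.~Jang. Existence of flat flows for volume-preserving mean curvature flow with contact angle. arXiv:2509.19470.

\bibitem{Korevaar} N.~J. Korevaar. Maximum principle gradient estimates for the capillary problem. {\em Comm. Partial Differential Equations}, 13:1--31, 1988.

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva. {\em Linear and Quasilinear Equations of Parabolic Type}. American Mathematical Society, 1968.

\bibitem{Lambert} B.~Lambert. The constant angle problem for mean curvature flow inside rotational tori. arXiv:1207.4422.

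\bibitem{LMB} B.~Lambert and E.~M\"ader-Baumdicker. Nonlocal estimates for the volume preserving mean curvature flow and applications. arXiv:2207.01123.

\bibitem{Lieberman} G.~M. Lieberman. {\em Second Order Parabolic Differential Equations}. World Scientific, 1996.

\bibitem{MS} J.~H. Michael and L.~M. Simon. Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$. {\em Comm. Pure Appl. Math.}, 26:361--379, 1973.

\bibitem{MSS} L.~Mugnai, C.~Seis and E.~Spadaro. Global solutions to the volume-preserving mean-curvature flow. arXiv:1502.07232.

\bibitem{Saracco} G.~Saracco. Geometric criteria for the existence of capillary surfaces in tubes. {\em Expo. Math.}, 42:125547, 2024.

\bibitem{SW} C.~Sinestrari and L.~Weng. Hypersurfaces with capillary boundary evolving by volume preserving power mean curvature flow. arXiv:2405.02722.

\bibitem{Stampacchia} G.~Stampacchia. {\em \'Equations elliptiques du second ordre \`a coefficients discontinus}. Les Presses de l'Universit\'e de Montr\'eal, 1966.

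\bibitem{Uraltseva} N.~N. Ural'tseva. The solvability of the capillary problem. {\em Vestnik Leningrad. Univ.}, no.~19:54--64, 1973.

\end{thebibliography}

\end{document}
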